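\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Dimension-free lower bounds for maximal functions]{Dimension-free lower bounds for uncentered and almost centered maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_\lambda$, $0<\lambda\le1$, be the almost centered maximal operator over the shifts and dilates of a centrally symmetric convex body $K\subset\R^n$. Ivanisvili, Jaye and Nazarov proved that $\|M_\lambda f\|_p\ge A\|f\|_p$ with $A>1$. Their gain $A-1$ is exponentially small in $n$ and ineffective in $\lambda$, and they left its true size open. We prove that
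\[
\|M_\lambda f\|_p^p\ge(1+c^p\lambda^2)\|f\|_p^p
\]
for all $n$, all $K$ and all $1<p<\infty$, with an absolute constant $c>0$. The order $\lambda^2$ is optimal for every $p$. For Euclidean balls and $p>n/(n-2)$ the best gain is comparable to $\min\{1,n\lambda^2\}$, with constants depending only on $p$. We also obtain a dimension-free reverse weak type $(1,1)$ inequality, and we show that the constant $(\frac p{p-1})^{1/p}$ for parallelepipeds is sharp.
\end{abstract}

\maketitle

\section{Maximal operators and statement of results}

\subsection{Symmetric convex bodies}
Let $K=-K$ be a convex body in $\R^n$. Throughout the paper $z$ is a random point distributed uniformly in $K$, and $\E$ denotes expectation. For a locally integrable $f\ge0$ and $\lambda\in[0,1]$ put
\[
A_rf(y)=\E f(y+rz),\qquad M_\lambda f(x)=\sup\{A_rf(y):\ r>0,\ x\in y+\lambda rK\}.
\]
Thus $M_0$ is the centered operator and $M_1$ is the uncentered one. Since $M_\lambda f\ge f$ almost everywhere, the \emph{gain}
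\[
\eps(K,p,\lambda)=\inf\Big\{\frac{\|M_\lambda f\|_p^p}{\|f\|_p^p}-1:\ 0\le f\in L^p(\R^n),\ f\ne0\Big\},\qquad 1<p<\infty,
\]
is nonnegative. It does not change when $K$ is replaced by a linear image.

Lerner \cite{Le} showed that the gain of the uncentered operator on the line is at least $1/(p-1)$, and asked whether it is positive in higher dimensions. Ivanisvili, Jaye and Nazarov \cite{IJN} proved that $\eps(K,p,\lambda)>0$ whenever $\lambda>0$. Their argument rests on the Besicovitch covering lemma, so the bound it gives decays exponentially in $n$. For $\lambda<1$ it also uses compactness, and gives no rate in $\lambda$. They point out both limitations and leave the true behavior of the gain open.

Some deterioration as $\lambda\to0$ is unavoidable. For Euclidean balls, $n\ge3$ and $p>n/(n-2)$, the operator $M_0$ has nonzero fixed points in $L^p$; see Korry \cite{Ko}. Positive results for $M_0$ are due to Ivanisvili and Zbarsky \cite{IZ} for $n=1$, and to Zbarsky \cite{Zb} for $n\le2$.

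We call $K$ \emph{isotropic} if $\E(z\cdot\xi)^2=|\xi|^2$ for all $\xi\in\R^n$. Every $K$ has an isotropic linear image, unique up to an orthogonal map. Let $\kappa(K)$ be the inradius of this image. Since $\max_K z\cdot\xi\ge(\E(z\cdot\xi)^2)^{1/2}$, we always have $\kappa(K)\ge1$. For the cube $\kappa=\sqrt3$, and for the Euclidean ball $\kappa=\sqrt{n+2}$. Here is our main result.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that for every $n\ge1$, every symmetric convex body $K\subset\R^n$, every $p\in(1,\infty)$ and every $\lambda\in(0,1]$,
\[
\eps(K,p,\lambda)\ge c^p\min\{1,\lambda\kappa(K)\}^2 .
\]
In particular, $\|M_\lambda f\|_p^p\ge(1+c^p\lambda^2)\|f\|_p^p$ for all nonnegative $f\in L^p(\R^n)$.
\end{theorem}

So the dimension causes no loss. The next theorem shows that the dependence on $\lambda$ and on $\kappa(K)$ is the correct one. We write $X\asymp_pY$ if $X/Y$ lies between two positive constants depending only on $p$.

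\begin{theorem}\label{sharp}
Let $B_q^n$ be the unit ball of $\ell_q^n$, and let $0<\lambda\le1$.
\begin{itemize}
\item[(a)] If $n\ge3$ and $p>n/(n-2)$, then $\eps(B_2^n,p,\lambda)\asymp_p\min\{1,n\lambda^2\}$.
\item[(b)] There is an absolute constant $k_0$ such that for $n\ge k_0$, $p>k_0$ and $1\le q\le\infty$,
\[
\eps(B_q^n,p,\lambda)\asymp_p\min\{1,n^{2/\max\{q,2\}}\lambda^2\}.
\]
\end{itemize}
\end{theorem}

Taking in (a) the smallest admissible $n$, we obtain
\[
\inf_{n}\inf_{K\subset\R^n}\eps(K,p,\lambda)\asymp_p\lambda^2\qquad\text{for every }p\in(1,\infty).
\]
For Euclidean balls an aperture of size $n^{-1/2}$ already produces a gain of order one. For cubes and large $p$ the gain is of order $\lambda^2$ in all large dimensions.

When $\lambda<1$, the exponential decay in $p$ cannot be removed either: on the line, $f=\chi_{[0,1]}$ gives $\eps\le\frac2{p-1}(\frac{1+\lambda}2)^p$. The constant $c$ in our proof is very small. For $\lambda=1$, and for $p$ close to $1$, a much shorter argument gives explicit constants.

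\begin{theorem}\label{explicit}
Let $K\subset\R^n$ be a symmetric convex body, $0<\lambda\le1$, and $0\le f\in L^p(\R^n)$ with $1\le p<\infty$. Then
\begin{equation}\label{rev}
\int_{\{M_\lambda f>t\}}f\le\Big(1+\frac1\lambda\Big)\,t\,|\{M_\lambda f>t\}|\qquad\text{for all }t>0 .
\end{equation}
Moreover, for $1<p<\infty$,
\begin{equation}\label{expl}
1+\eps(K,p,\lambda)\ge\frac\lambda{1+\lambda}\cdot\frac p{p-1},\qquad
1+\eps(K,p,1)\ge\frac12+\frac12\sqrt{1+\frac1{(p-1)^2}} .
\end{equation}
\end{theorem}

Inequality \eqref{rev} is the reverse weak type estimate behind Stein's $L\log L$ theorem \cite{St}. The usual stopping time proof for cubes gives the constant $2^n$, while \eqref{rev} gives $2$ for the uncentered operator of any norm.

Our method also applies to the centered operator acting on sets. The following corollary extends to all dimensions, uniformly, the one-dimensional bound for indicator functions from \cite{IZ}.

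\begin{corollary}\label{sets}
There is an absolute constant $c>0$ such that $|\{M_0\chi_E>c\}|\ge4|E|$ for every symmetric convex body $K\subset\R^n$ and every measurable $E\subset\R^n$. Hence $\|M_0\chi_E\|_p^p\ge(1+3c^p)|E|$.
\end{corollary}

Theorem~\ref{explicit} is proved in Section~\ref{sec:unc}, Theorem~\ref{main} and Corollary~\ref{sets} in Section~\ref{sec:alm}, and Theorem~\ref{sharp} in Section~\ref{sec:up}. None of the lower bounds uses a covering lemma.

\subsection{Parallelepipeds}
For a family $\mathcal Q$ of convex bodies let $M_{\mathcal Q}f(x)$ be the supremum of the averages of $f$ over the members of $\mathcal Q$ containing $x$. Suppose that $\mathcal Q$ consists of all parallelepipeds with edges parallel to $n$ fixed linearly independent vectors. Using a Bellman function of Melas, Nikolidakis and Stavropoulos \cite{MNS}, it was proved in \cite[Corollary~1]{IJN} that $\|M_{\mathcal Q}f\|_p^p\ge\frac p{p-1}\|f\|_p^p$. The authors asked whether this constant can be improved. It cannot, even for indicator functions.

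\begin{theorem}\label{par}
Let $\mathcal Q$ be either this family of parallelepipeds or the family of shifts and dilates of a symmetric convex body. Then, for $1<p<\infty$,
\[
\inf_{0<|D|<\infty}\frac{\|M_{\mathcal Q}\chi_D\|_p^p}{|D|}\le\frac p{p-1}.
\]
\end{theorem}

In particular $\eps(K,p,\lambda)\le1/(p-1)$ for all $K$ and $\lambda$. Together with \eqref{expl}, this determines $1+\eps(K,p,1)$ within a factor of $2$ for every $K$ and $p$. We do not compute the exact gain of a general body.

\section{The uncentered operator and a change of variables}\label{sec:unc}

In this section we prove Theorem~\ref{explicit}. We average over bodies whose radius is proportional to the distance to the complement of a level set. Averages of this kind are familiar from the study of local maximal functions; see \cite{KL}.

Take $f$ to be Borel and put $u=M_\lambda f$. Since $\lambda>0$ and $A_rf(y)$ is continuous in $r$, the function $u$ is lower semicontinuous. Fix $t>0$. The set $\Omega=\{u>t\}$ is open and has finite measure. Let $\|\cdot\|_K$ be the norm with unit ball $K$, and set
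\[
r(x)=\lambda^{-1}\min_{y\notin\Omega}\|x-y\|_K .
\]
For $x\in\Omega$ the body $x+\lambda r(x)K$ contains a point outside $\Omega$. Therefore
\begin{equation}\label{touch}
\E f(x+r(x)z)\le t,\qquad x\in\Omega .
\end{equation}
The function $r$ is Lipschitz, and for almost every $x$ we have $|\nabla r(x)\cdot z|\le1/\lambda$ for all $z\in K$.

Fix $z\in K\setminus\{0\}$. The map $x\mapsto x+r(x)z$ sends each line parallel to $z$ into itself. Almost every such line meets $\Omega$ in a union of bounded open intervals. The map fixes the endpoints of each interval, so the image of the interval contains the interval. If $\lambda=1$, the map is also nondecreasing along the line. The one-dimensional change of variables formula and Fubini's theorem give, for Borel $G\ge0$,
\begin{equation}\label{cov}
\int_\Omega G\le\int_\Omega G(x+r(x)z)\,|1+\nabla r(x)\cdot z|\,dx,\qquad\text{with equality if }\lambda=1 .
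\end{equation}
Take $G=f$, bound the last factor by $1+1/\lambda$, average over $z$, and use \eqref{touch}. This proves \eqref{rev}. Multiplying \eqref{rev} by $t^{p-2}$ and integrating in $t$ yields
\[
\frac1{p-1}\int fu^{p-1}\le\frac{1+1/\lambda}{p}\,\|u\|_p^p ,
\]
and the first inequality in \eqref{expl} follows.

Now let $\lambda=1$. For almost every $x$, the random variable $\ell=\nabla r(x)\cdot z$ takes values in $[-1,1]$. By the Brunn--Minkowski inequality it either vanishes or has an even unimodal density. So its law is a mixture of uniform distributions on intervals $[-b,b]$ with $0\le b\le1$. Consequently $\E\Phi(\ell)\le\frac12\int_{-1}^1\Phi$ for convex $\Phi$. If $0\le\phi(z)\le1$ and $m=\E\phi$, it follows that
\begin{equation}\label{bath}
\E[\phi\,(1+\ell)]\ge2m\,\E\phi-\E(2m-1-\ell)_+\ge2m^2-m^2=m^2 .
\end{equation}

Put $N(x)=\E(t-f)_+(x+r(x)z)$. By \eqref{touch} we have $\E(f-t)_+(x+r(x)z)\le N(x)$ on $\Omega$. Apply \eqref{cov} to $(f-t)_+$, and then its equality case together with \eqref{bath} to $(t-f)_+$. We get
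\[
\int_{\R^n}(f-t)_+\le2\int_\Omega N,\qquad \int_\Omega N^2\le t\int_\Omega(t-f)_+ .
\]
Hence
\[
\int_{\R^n}(f-t)_+\le2\Big(t\,|\{u>t\}|\int_{\{u>t\}}(t-f)_+\Big)^{1/2}.
\]
Multiply by $t^{p-2}$, integrate, and use the Cauchy--Schwarz inequality. Since $\int_f^ut^{p-2}(t-f)\,dt\le(u^p-f^p)/p$, the result is
\[
\frac{\|f\|_p^p}{p(p-1)}\le\frac2p\,\Big(\|u\|_p^p\,\big(\|u\|_p^p-\|f\|_p^p\big)\Big)^{1/2}.
\]
Thus $X=\|u\|_p^p/\|f\|_p^p$ satisfies $X(X-1)\ge\frac14(p-1)^{-2}$, which is the second inequality in \eqref{expl}. \qed

\section{The almost centered operator}\label{sec:alm}

When $\lambda<1$, the bodies used above stick out of $\Omega$, and the argument gives a gain only for $p<1+\lambda$. We need a different mechanism. At radius $r$, moving the center by $\lambda r$ increases an average to first order in $r$, whereas averaging lowers the function only to second order. So there should be a gain of order $\lambda^2$ when $r$ is a small multiple of $\lambda\rho$, where $\rho$ is the scale on which $f$ varies. The difficulty is that $\rho$ depends on the point, and that it must be chosen with bounds independent of $n$.

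In this section $K$ is isotropic, and distances are Euclidean. Given a function $\rho\ge0$, a number $\gamma>0$ and an open set $U$, we consider the boundary layer
\[
\Lambda_\gamma(U)=\{x\in U:\ \dist(x,\R^n\setminus U)\le\gamma\rho(x)\}.
\]
The first lemma supplies the scale function and bounds such layers from below.

\begin{lemma}\label{scale}
There are absolute constants $c_1,c_2\in(0,1)$ and $C_1\ge1$ with the following property. For every bounded set $E\subset\R^n$ of positive measure there is a compactly supported Lipschitz function $\rho\ge0$ such that
\begin{itemize}
\item[1)] $\int|\nabla\rho|^2\le C_1|E|$;
\item[2)] $M_0\chi_E>c_1$ on the set $\{\rho>0\}$;
\item[3)] $|\Lambda_\gamma(U)|\ge c_2\gamma|E|$ whenever $0<\gamma\le1$ and $U\supset E$ is open with $|U|\le4|E|$;
\item[4)] $|\{\rho>0\}|\ge4|E|$.
\end{itemize}
\end{lemma}

The second lemma bounds the layers of the level sets of $M_\lambda f$ from above. Put $a=\min\{1,\lambda\kappa(K)\}$.

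\begin{lemma}\label{energy}
Let $f\ge0$ be continuous with compact support, and write
\[
u=M_\lambda f,\qquad U_s=\{u>s\},\qquad h_t=\min\{u,t\}-\min\{f,t\}.
\]
For every compactly supported Lipschitz function $\rho\ge0$ and all $t,\theta>0$,
\[
\int_0^t|\Lambda_{a\theta}(U_s)|\,ds\le6\int_{\{\rho>0\}}h_t+17\,\theta^2t\int|\nabla\rho|^2 .
\]
\end{lemma}

For bounded $E$, Corollary~\ref{sets} is immediate from 2) and 4), and the general case follows by exhaustion. We first deduce Theorem~\ref{main} and then prove the two lemmas.

\subsection{Proof of Theorem~\ref{main}}
The operator $M_\lambda$ is sublinear and bounded on $L^p$, hence continuous. So we may assume that $f$ is continuous with compact support and that $\|f\|_p=1$. We may also assume that $\|u\|_p^p\le3/2$, since otherwise there is nothing to prove.

Let $E_t=\{f>t\}$ and $q=2^{-1/p}$. Call a level $t$ \emph{good} if $0<|U_{qt}|\le4|E_t|$. The remaining levels contribute at most
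\[
\frac14\int_0^\infty pt^{p-1}|U_{qt}|\,dt=\frac12\|u\|_p^p\le\frac34
\]
to the integral $\int_0^\infty pt^{p-1}|E_t|\,dt=1$. Therefore
\begin{equation}\label{good}
\int_{\{t\text{ good}\}}pt^{p-1}|E_t|\,dt\ge\frac14 .
\end{equation}

Fix a good $t$, and let $\rho$ be given by Lemma~\ref{scale} for $E=E_t$. On $\{\rho>0\}$ we have $u\ge tM_0\chi_{E_t}>c_1t$. For $qt\le s\le t$ the open set $U_s$ contains $E_t$ and has measure at most $4|E_t|$. Also $1-q\ge1/(2p)$. The two lemmas therefore give, for $0<\theta\le1$,
\[
\frac{c_2a\theta}{2p}\,t|E_t|\le6\int_{\{u>c_1t\}}h_t+17C_1\theta^2\,t|E_t| .
\]
For $\theta=c_2a/(68C_1p)$ the last term is half of the left hand side. Thus, with an absolute constant $c_3>0$,
\begin{equation}\label{level}
\int_{\{u>c_1t\}}h_t\ge\frac{c_3a^2}{p^2}\,t|E_t|\qquad\text{for every good }t .
\end{equation}

Checking the cases $t\le f$, $f<t\le u$ and $t>u$, we see that $h_t\le t(u-f)/u$ wherever $u>0$. Hence
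\[
\int_0^{u/c_1}pt^{p-2}h_t\,dt\le c_1^{-p}(u-f)u^{p-1}\le c_1^{-p}(u^p-f^p).
\]
Multiply \eqref{level} by $pt^{p-2}$, integrate over the good levels, and use \eqref{good}. We obtain
\[
\|u\|_p^p-1\ge\frac{c_3c_1^p}{4p^2}\,a^2\ge c^pa^2
\]
with an absolute constant $c>0$. \qed

\subsection{Proof of Lemma~\ref{energy}}
We start from a standard inequality of Picone, or ground state, type; compare \cite{FS}. Let $w$ be bounded above and below by positive constants, and let $\varphi$ be Lipschitz with compact support. The measure $dx\,dz$ on $\R^n\times K$ is invariant under $(x,z)\mapsto(x+rz,-z)$. So
\begin{align*}
\int\varphi^2\frac{A_rw}{w}
&=\frac12\int\E\Big[\varphi(x)^2\frac{w(x+rz)}{w(x)}+\varphi(x+rz)^2\frac{w(x)}{w(x+rz)}\Big]dx\\
&\ge\int\E[\varphi(x)\varphi(x+rz)]\,dx
=\int\varphi^2-\frac12\int\E|\varphi(x+rz)-\varphi(x)|^2dx .
\end{align*}
The last integral is at most $r^2\int\E(\nabla\varphi\cdot z)^2=r^2\int|\nabla\varphi|^2$, because $K$ is isotropic. Thus
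\begin{equation}\label{picone}
\int\varphi^2\,\frac{w-A_rw}{w}\le\frac{r^2}2\int|\nabla\varphi|^2 .
\end{equation}

Take $w=t+\min\{f,t\}$, so that $t\le w\le2t$, and put
\[
D_r=\min\{u,t\}-\min\{A_rf,t\}\ge0 .
\]
By concavity, $D_r\le h_t+w-A_rw$. Multiply this by $\varphi^2/w$, integrate, and apply \eqref{picone}. Since $D_r\ge0$ and $h_t\ge0$, we get
\begin{equation}\label{onescale}
\int\varphi^2D_r\le2\int\varphi^2h_t+tr^2\int|\nabla\varphi|^2 .
\end{equation}

Let $\beta$ be the continuous function which equals $1$ on $[1/2,1]$, vanishes outside $(1/4,2)$, and is affine on the two remaining intervals. For $j\in\Z$ set $\varphi_j=\beta(2^{-j}\rho)$ and $r_j=\theta2^j$. Then, almost everywhere,
\[
\sum_j\varphi_j^2\le3\chi_{\{\rho>0\}},\qquad \sum_jr_j^2|\nabla\varphi_j|^2\le17\theta^2|\nabla\rho|^2 .
\]
Summing \eqref{onescale} over $j$, we find that $\int\sum_j\varphi_j^2D_{r_j}$ is at most the right hand side of the inequality in the lemma.

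It remains to show that for each $x$ the set $\{s\in(0,t):x\in\Lambda_{a\theta}(U_s)\}$ has length at most $\sum_j\varphi_j(x)^2D_{r_j}(x)$. This set is empty if $\rho(x)=0$. Otherwise choose $j$ with $2^{j-1}<\rho(x)\le2^j$, so that $\varphi_j(x)=1$. If $x\in\Lambda_{a\theta}(U_s)$, there is a point $y$ with $u(y)\le s$ and $|y-x|\le ar_j$. The body $\lambda K$ contains the ball of radius $a$, so $y\in x+\lambda r_jK$. Hence
\[
A_{r_j}f(x)\le u(y)\le s<u(x).
\]
The set of such $s\in(0,t)$ has length at most $D_{r_j}(x)$, as required. \qed

\subsection{Proof of Lemma~\ref{scale}}
We construct $\rho$ together with a vector field $V$ such that $|V|\le8\rho$ and $\Div V$ is close to $\chi_E$. The field is a truncated version of the classical solution of the divergence equation by integration along rays, as in \cite{Bog}. Property 3) will follow by computing the flux of $V$ through the layer.

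\medskip
\noindent\emph{Step 1. Averages and fluxes.}
Fix a smooth even probability density $\eta$ supported in $\{1\le|s|\le2\}$. Let $s$ be a random variable with this density, independent of $z$. For $j\in\Z$ define a scalar and a vector function by
\[
\phi_j(x)=\E\,\chi_E(x+2^jsz),\qquad
W_j(x)=-\int_{1/2}^1\E\big[sz\,\chi_E(x+2^j\tau sz)\big]\,d\tau .
\]
They are convolutions of $\chi_E$ with normalized dilates of fixed bounded, compactly supported kernels of bounded variation. So they have compact support, their Lipschitz constants are $O(2^{-j})$, and they tend to $0$ uniformly as $j\to+\infty$. The constants in these qualitative statements depend on $K$, but they will not enter any estimate. Also $\phi_j\to\chi_E$ almost everywhere as $j\to-\infty$. Differentiation in $\tau$ shows that
\begin{equation}\label{div}
2^j\Div W_j=\phi_{j-1}-\phi_j .
\end{equation}

Clearly $0\le\phi_j\le M_0\chi_E$. For a unit vector $e$ we have $\E(sz\cdot e)^2\le4$, so the Cauchy--Schwarz inequality gives $|W_j\cdot e|\le(M_0\chi_E)^{1/2}$. Putting $b_j=(\phi_j^2+|W_j|^2)^{1/2}$, we conclude that
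\begin{equation}\label{pointwise}
|W_j|\le1,\qquad b_j^2\le2M_0\chi_E .
\end{equation}

Let $\zeta(y)=\int e^{isy}\eta(s)\,ds$. This is a real Schwartz function, and $\int\zeta=2\pi\eta(0)=0$. The functions $\phi_j$ and $W_j$ are obtained from $\chi_E$ by the Fourier multipliers
\[
\E\,\zeta(2^jz\cdot\xi)\qquad\text{and}\qquad i\int_{1/2}^1\E\big[\zeta'(2^j\tau z\cdot\xi)\,z\big]\,d\tau .
\]
By Lemma~\ref{fourier} in the Appendix, both have Euclidean norm at most $C\min\{1,|2^j\xi|^{-2}\}$, with $C$ absolute. We have $|\nabla b_j|^2\le|\nabla\phi_j|^2+|\nabla W_j|^2$, where the last norm is the Hilbert--Schmidt norm. The sum $\sum_j|2^j\xi|^2\min\{1,|2^j\xi|^{-4}\}$ is bounded uniformly in $\xi$. So Plancherel's theorem yields
\begin{equation}\label{square}
\sum_j4^j\int|\nabla b_j|^2\le C_0|E|
\end{equation}
with an absolute constant $C_0\ge1$.

\medskip
\noindent\emph{Step 2. The function $\rho$.}
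Fix an integer $L$, depending only on $C_0$, such that
\begin{equation}\label{L}
8\cdot2^{-L}+16\sqrt{C_0/L}\le\frac12 .
\end{equation}
The intervals $(\delta,2\delta)$ with $\delta=2^{-L-1},\dots,2^{-2L}$ are disjoint. By \eqref{square}, one of these $L$ values of $\delta$ satisfies
\begin{equation}\label{pigeon}
\sum_j4^j\int_{\{\delta<b_j<2\delta\}}|\nabla b_j|^2\le\frac{C_0}L|E| .
\end{equation}
With this $\delta$ define
\[
\psi(b)=\min\{1,(b/\delta-1)_+\},\qquad\rho=\sup_{j\in\Z}2^j\psi(b_j).
\]
The functions $2^j\psi(b_j)$ are uniformly Lipschitz, vanish for large $j$, and are supported in a common compact set. So $\rho$ is Lipschitz with compact support. The supremum is attained at every point, and the gradients of two Lipschitz functions agree almost everywhere on the set where the functions agree. Therefore \eqref{pigeon} gives
\begin{equation}\label{grad}
\delta^2\int|\nabla\rho|^2\le\frac{C_0}L|E| .
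\end{equation}
This proves 1) with $C_1=2^{4L}C_0$.

If $\rho(x)>0$, then $b_j(x)>\delta$ for some $j$. So \eqref{pointwise} proves 2) with $c_1=2^{-4L-1}$. If $\rho(x)=0$, then $\phi_j(x)\le\delta<1$ for all $j$. Hence $\rho>0$ almost everywhere on $E$. Finally, by the definition of $\rho$,
\begin{equation}\label{above}
b_j(x)<2\delta\qquad\text{whenever }2^j>\rho(x).
\end{equation}

\medskip
\noindent\emph{Step 3. The field $V$.}
Let $\omega(y)=\min\{1,(4y-1)_+\}$. This function is $0$ for $y\le1/4$ and $1$ for $y\ge1/2$. Put
\[
V=\sum_j\omega(2^{-j}\rho)\,2^jW_j .
\]
Only indices with $2^j<4\rho$ contribute, so the series converges uniformly and $|V|\le8\rho$. By \eqref{div},
\begin{equation}\label{divV}
\Div V=\sum_j\omega(2^{-j}\rho)(\phi_{j-1}-\phi_j)+\sum_j\omega'(2^{-j}\rho)\,\nabla\rho\cdot W_j .
\end{equation}
This holds in the sense of distributions. Indeed, the partial sums of the first series converge almost everywhere and are uniformly bounded, by summation by parts, while the second series has at most one nonzero term at almost every point. In particular $\Div V$ is bounded, and it vanishes almost everywhere on $\{\rho=0\}$.

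Suppose that $\rho(x)>0$, and let $\rho(x)<2^i\le2\rho(x)$. Then $\omega(2^{-j}\rho(x))$ equals $1$ for $j\le i$ and $0$ for $j\ge i+2$. So, for almost every such $x$, the first sum in \eqref{divV} equals $\chi_E(x)$ minus a convex combination of $\phi_i(x)$ and $\phi_{i+1}(x)$. Only $j=i+1$ contributes to the second sum. By \eqref{above},
\[
|\Div V-\chi_E|\le2\delta+8\delta|\nabla\rho| .
\]
This estimate also holds almost everywhere on $\{\rho=0\}$, where its left hand side vanishes. Using the Cauchy--Schwarz inequality, \eqref{grad} and \eqref{L}, we arrive at
\begin{equation}\label{close}
\int_U|\Div V-\chi_E|\le\frac12|E|\qquad\text{whenever }|U|\le4|E| .
\end{equation}

For $U=\{\rho>0\}$ we have $\int_U\Div V=0$ and $\int_U\chi_E=|E|$. So \eqref{close} forces $|U|>4|E|$, which proves 4).

\medskip
\noindent\emph{Step 4. The flux through the layer.}
Let $U$ and $\gamma$ be as in 3), and let $d(x)=\dist(x,\R^n\setminus U)$. For $\sigma>0$ put
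\[
G=\min\Big\{1,\frac d{\gamma\rho+\sigma}\Big\},\qquad\Lambda^\sigma=\{0<d<\gamma\rho+\sigma\}.
\]
The function $G$ is Lipschitz, $0\le G\le\chi_U$, and $G=1$ on $U\setminus\Lambda^\sigma$. By \eqref{close},
\[
\int G\,\Div V\ge\int_EG-\frac12|E|\ge\frac12|E|-|\Lambda^\sigma| .
\]
On the other hand, $|\nabla G|\le\chi_{\Lambda^\sigma}(1+\gamma|\nabla\rho|)/(\gamma\rho+\sigma)$ almost everywhere. Hence
\[
\int G\,\Div V=-\int\nabla G\cdot V\le8\int_{\Lambda^\sigma}\Big(\frac1\gamma+|\nabla\rho|\Big).
\]
As $\sigma\downarrow0$, the sets $\Lambda^\sigma\subset U$ decrease to $\Lambda=\Lambda_\gamma(U)$. Using 1) we obtain
\[
\frac12|E|\le\frac9\gamma|\Lambda|+8\big(C_1|E|\,|\Lambda|\big)^{1/2}.
\]
One of the two terms on the right is at least $|E|/4$. In either case 3) holds with $c_2=1/(1024C_1)$. \qed

\section{Upper bounds for the gain}\label{sec:up}

\subsection{Proof of Theorem~\ref{par}}
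We repeatedly remove from a set a fixed small proportion of it, in the form of very thin parallel slabs. This imitates the martingale setting of \cite{MNS}. A similar separation of scales is used in \cite{Ma,CHMNW} to bound the norm of the centered operator from below.

Choose a unit vector $e$ such that the width of every $S\in\mathcal Q$ in the direction $e$ is at least a fixed multiple of $\diam S$. For shifts and dilates of one body any $e$ will do. For parallelepipeds, take $e$ orthogonal to none of the edges.

Write $M=M_{\mathcal Q}$. Let $\mathcal D$ be the class of nonempty finite unions of convex polytopes of positive volume with disjoint interiors. Put $I(D)=\|M\chi_D\|_p^p/|D|$ and $I_*=\inf_{\mathcal D}I$. Since $M$ is bounded on $L^p$, all these numbers are finite.

Fix $\alpha\in(0,1)$ and $D\in\mathcal D$. Let $H_N$ be the set of $x$ for which the fractional part of $Nx\cdot e$ is at most $\alpha$. Up to a null set, $D_N=D\cap H_N$ belongs to $\mathcal D$ for large $N$. Also $|D_N|\to\alpha|D|$.

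Let $P$ be one of the polytopes of $D$, and let $S\in\mathcal Q$. The $(n-1)$-dimensional volume of $S\cap P\cap\{x\cdot e=y\}$ is a unimodal function of $y$. By convexity of $S$, it is at most $n|S|$ divided by the width of $S$ in the direction $e$. Integration by parts in $y$ gives
\[
\big|\,|S\cap P\cap H_N|-\alpha|S\cap P|\,\big|\le\frac{C|S|}{N\diam S},
\]
with $C$ depending only on $\mathcal Q$ and $e$.

If $x\notin D$, then every $S\ni x$ that meets $D$ has diameter at least $\dist(x,D)>0$. Thus $\limsup_NM\chi_{D_N}(x)\le\alpha M\chi_D(x)$ for $x\notin D$. Moreover $M\chi_{D_N}\le M\chi_D$ everywhere, and $M\chi_D=1$ almost everywhere on $D$. By Fatou's lemma,
\[
\alpha I_*\le\limsup_{N\to\infty}\frac{\|M\chi_{D_N}\|_p^p}{|D|}\le1+\alpha^p(I(D)-1).
\]
Taking the infimum over $D$ gives $I_*\le(1-\alpha^p)/(\alpha-\alpha^p)$. This tends to $p/(p-1)$ as $\alpha\to1$. \qed

\subsection{Proof of Theorem~\ref{sharp}}
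We test $M_\lambda$ on strictly superharmonic functions of a bounded number of variables. For $y\in\R^k$ write $\jp y=(1+|y|^2)^{1/2}$.

\begin{lemma}\label{test}
Let $K\subset\R^n$ be isotropic. Let $Z$ be the orthogonal projection of $z$ onto a $k$-dimensional subspace, which we identify with $\R^k$, and suppose that $|Z|\le R$. Let $F(y)=\jp y^{-\alpha}$, where $k/p<\alpha<k$. Assume that for some $c_*\in(0,1)$,
\begin{equation}\label{strict}
\E F(y+rZ)\le\big(1-c_*\min\{1,r/\jp y\}^2\big)F(y)\qquad\text{for all }y\in\R^k,\ r>0 .
\end{equation}
Then $\eps(K,p,\lambda)\le C\min\{1,\lambda R\}^2$, where $C$ depends only on $k$, $\alpha$, $c_*$ and $p$.
\end{lemma}

\begin{proof}
Put $b=\lambda R$. By Theorem~\ref{par} we may assume that $b$ is smaller than a constant depending on $k$, $\alpha$ and $c_*$. Write $\tau=r/\jp y$. By \eqref{lc}, the density of $Z$ is bounded in terms of $k$. As $\alpha<k$, it follows that
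\[
\E F(y+rZ)\le C'r^{-\alpha}=C'\tau^{-\alpha}F(y).
\]
If $|x'-y|\le br$, then $F(y)\le(1+b\tau)^\alpha F(x')$. For $\tau\le1$,
\[
(1+b\tau)^\alpha(1-c_*\tau^2)\le e^{\alpha b\tau-c_*\tau^2}\le B,\qquad B=e^{\alpha^2b^2/(4c_*)} .
\]
For $\tau\ge1$ we have $(1+b\tau)^\alpha\min\{1-c_*,C'\tau^{-\alpha}\}\le1$, provided $b$ is small enough. Write $x=(x',x'')\in\R^k\times\R^{n-k}$. We have shown that the function $x\mapsto F(x')$ has maximal function at most $BF(x')$. Since $F\in L^p(\R^k)$ and $B^p-1\le Cb^2$, this finishes the proof if $k=n$.

If $k<n$, fix $T,\delta>0$, and for small $\sigma>0$ let
\[
f_\sigma(x)=F(x'/\sigma)\,\chi_{\{|x'|\le T\sigma\}}\,\chi_{\{|x''|\le1\}} .
\]
On the set $|x''|\le1+\delta$ we use the bound $M_\lambda f_\sigma\le BF(x'/\sigma)$. Outside this set, $M_\lambda f_\sigma(x)\le C(K,T,\delta)\,\sigma^k(1+|x|)^{-n}$. That region contributes $O(\sigma^{kp})$ to $\|M_\lambda f_\sigma\|_p^p$, while $\|f_\sigma\|_p^p$ is a constant multiple of $\sigma^k$. Letting $\sigma\to0$ we get
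\[
1+\eps(K,p,\lambda)\le B^p(1+\delta)^{n-k}\,\frac{\int_{\R^k}F^p}{\int_{|y|\le T}F^p}.
\]
Now let $\delta\to0$ and $T\to\infty$.
\end{proof}

\noindent\emph{Proof of \textup{(a)}.}
The lower bound is Theorem~\ref{main} with $\kappa=\sqrt{n+2}$. For the upper bound, let $k$ be the least integer greater than $2p/(p-1)$. Then $k\le n$, and we can fix $\alpha\in(k/p,k-2)$ depending only on $p$. We have
\[
\Delta F=-\alpha\jp y^{-\alpha-4}\big(k+(k-2-\alpha)|y|^2\big)\le-c\jp y^{-\alpha-2}.
\]
Here and in the rest of this paragraph, $c$ denotes positive constants depending only on $p$. Let $m(s)$ be the mean of $F$ over the sphere of radius $s$ about $y$. Its derivative is $s/k$ times the mean of $\Delta F$ over the corresponding ball. So $m$ is decreasing, and $m'(s)\le-cs\jp y^{-\alpha-2}$ for $s\le\jp y$. Hence
\[
m(s)\le\big(1-c\min\{1,s/\jp y\}^2\big)F(y).
\]
The law of $Z$ is rotation invariant, and by \eqref{lc} we have $|Z|\ge c$ with probability at least $1/2$. This gives \eqref{strict}, and Lemma~\ref{test} applies with $R=\sqrt{n+2}$. \qed

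\medskip
\noindent\emph{Proof of \textup{(b)}.}
We claim that if $m$ is a large absolute constant and $k=k_0=5m+1$, then \eqref{strict} holds with $\alpha=2$ and an absolute $c_*$, for every isotropic $K$ and every $k$-dimensional projection.

Put $\tau=r/\jp y$, $X=Z\cdot y/\jp y$ and $v=\tau^2|Z|^2$. Let $Y$ be the projection of $Z$ onto a hyperplane orthogonal to $y$, so that $|Y|^2\le|Z|^2-X^2$. Since $Z$ is symmetric,
\[
1-\frac{\E F(y+rZ)}{F(y)}=1-\E\frac1{1+2\tau X+v}=\E\frac{v(1+v)-4\tau^2X^2}{(1+v)^2-4\tau^2X^2}.
\]
The last denominator lies between $(1+v)^2(1-X^2/|Z|^2)$ and $(1+v)^2$. Therefore
\begin{equation}\label{two}
1-\frac{\E F(y+rZ)}{F(y)}\ge\E\frac v{1+v}-4\,\E\Big[\frac v{1+v}\cdot\frac{X^2}{|Y|^2}\Big].
\end{equation}

Split $Y$ into $m$ orthogonal five-dimensional blocks $Y_i$. By convexity and \eqref{lc},
\[
\E|Y|^{-4}\le m^{-3}\sum_i\E|Y_i|^{-4}\le Cm^{-2}.
\]
In particular $|Z|^2\ge cm$ with probability at least $1/2$. So the first term on the right of \eqref{two} is at least $c\mu$, where $\mu=\min\{1,m\tau^2\}$. Next, $v/(1+v)\le\mu(1+|Z|^2/m)$. By \eqref{lc}, the fourth moments of $X^2$ and of $|Z|^2/m$ are bounded by an absolute constant. H\"older's inequality with exponents $4,4,2$ then bounds the second term by $C\mu/m$. The claim follows for large $m$.

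The isotropic image of $B_q^n$ is $\beta B_q^n$, with $\beta$ comparable to $n^{1/q}$ uniformly in $n$ and $q$. This is seen from the density of one coordinate, which is proportional to $(1-|y|^q)^{(n-1)/q}$. Thus $\kappa(B_q^n)$ is comparable to $n^{1/\max\{q,2\}}$, and Theorem~\ref{main} gives the lower bound.

For the upper bound we apply Lemma~\ref{test}, noting that $k_0/p<2<k_0$. If $q\ge2$, we project onto $k_0$ coordinates, and then $R\le Cn^{1/q}$. If $q<2$, we project onto the span of the indicator vectors of $k_0$ disjoint blocks of $\lfloor n/k_0\rfloor$ coordinates, and H\"older's inequality gives $R\le C\sqrt n$. \qed

\appendix
\section{Marginals of isotropic bodies}

We use two standard facts; see \cite{BGVV,LV}. The first is Pr\'ekopa's theorem that marginals of log-concave functions are log-concave. The second is that for each $k$ there are constants $c_k,C_k>0$ such that every even log-concave probability density $g$ on $\R^k$ with identity covariance satisfies
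\begin{equation}\label{lc}
g(y)\le C_ke^{-c_k|y|}\ \text{ for all }y,\qquad g(y)\ge c_k\ \text{ for }|y|\le c_k .
\end{equation}
In particular, \eqref{lc} holds for the density of any $k$-dimensional orthogonal projection of $z$ when $K$ is isotropic.

The next lemma is a variant of Bourgain's Fourier estimates for isotropic bodies \cite{Bou}. Those give decay $|\xi|^{-1}$, which just fails to yield \eqref{square}. Averaging over the radius gains one more power.

\begin{lemma}\label{fourier}
Let $\zeta$ be a real Schwartz function on $\R$ with $\int\zeta=0$. There is a constant $C$, depending only on $\zeta$, such that for every $n$ and every isotropic $K\subset\R^n$,
\[
|\E\,\zeta(z\cdot\xi)|+\big|\E[\zeta(z\cdot\xi)\,z]\big|\le C\min\{1,|\xi|^{-2}\},\qquad\xi\in\R^n .
\]
\end{lemma}

\begin{proof}
Both terms are at most $\|\zeta\|_\infty$, because $\E|z\cdot e|\le1$ for unit vectors $e$. Write $\xi=\tau\theta$ with $|\theta|=1$. It is enough to bound by $C\tau^{-2}$ the three numbers
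\[
\E\,\zeta(\tau z\cdot\theta),\qquad\E[\zeta(\tau z\cdot\theta)\,z\cdot\theta],\qquad\E[\zeta(\tau z\cdot\theta)\,z\cdot e],
\]
where $e$ is any unit vector orthogonal to $\theta$. The third number is absent if $n=1$.

Let $\beta_0$ be the density of $z\cdot\theta$, let $g$ be the density of $(z\cdot\theta,z\cdot e)$, and put
\[
\beta_\pm(y)=\int\max\{\pm w,0\}\,g(y,w)\,dw .
\]
The three numbers have the form $\int\zeta(\tau y)\beta(y)\,dy$, with $\beta=\beta_0$, $\beta=y\beta_0$ and $\beta=\beta_+-\beta_-$ respectively.

The functions $\beta_0$, $\beta_+$ and $\beta_-$ are log-concave. By \eqref{lc}, they are bounded above on $\R$ and bounded below on an interval $[-c,c]$, with absolute positive constants. A bounded concave function on $[-c,c]$ is Lipschitz on $[-c/2,c/2]$, with a constant controlled by its bound and by $c$. Applying this to the logarithms, we see that in all three cases $|\beta(y)-\beta(0)|\le C|y|$ for every $y\in\R$. Since $\int\zeta=0$,
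\[
\Big|\int\zeta(\tau y)\beta(y)\,dy\Big|\le C\int|\zeta(\tau y)|\,|y|\,dy\le C\tau^{-2}.\qedhere
\]
\end{proof}

\end{document}
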